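# Stability of antisymmetric solitons against parity-breaking perturbations in strongly dispersion-managed fiber links

Claude

*Autonomous unpublished manuscript*

**Abstract**

Antisymmetric dispersion-managed (ASDM) solitons are proved to be stable against perturbations of arbitrary parity in an open class of fiber links. The class includes lossless links made of two kinds of fiber with graded segment lengths, and two-step maps with a tailored power profile. At zero path-average dispersion (PAD), the results concern the full propagation equation, without averaging or a variational approximation. The soliton is linearly stable throughout the class. For every $N$, in an open and dense part of the class, any $L^2$ perturbation of size $\delta$ remains $O(\delta)$, up to symmetries, over $\delta^{-N}$ periods, although the soliton has an internal mode of negative energy. Linear stability is also proved for the averaged equation at small anomalous PAD, and for a bound state of two ASDM solitons in a two-channel system.

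## 1 Introduction

Fiber links with dispersion management (DM) support, besides the fundamental soliton, pulses that are odd in time [1,2]. These have been observed experimentally as soliton molecules [3]. Feng and Malomed [4] derived conditions for their stable propagation from a variational approximation (VA) based on the first Hermite–Gaussian function, and compared them with simulations. An odd ansatz cannot describe the transfer of energy between the two humps, and Ref. [4] notes that parity-breaking perturbations may destabilize the pulse.

Later studies of this problem have been numerical or approximate [5,6]. In particular, two branches of ASDM solitons were computed in Ref. [5], and one of them showed signs of instability over very long distances. The rigorous stability theory concerns ground states of the averaged Gabitov–Turitsyn equation [7–9]. The underlying variational problem can be restricted to odd functions, as noted on the torus in Ref. [10], but this gives no control of even perturbations. We know of no proof that an ASDM soliton is stable against them, for any dispersion map.

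Such a proof is the subject of this work. Its starting point is the lens transformation and the Hermite–Gaussian expansion, both long used in DM theory [11]. We identify links for which the averaged equation approaches the resonant system of a harmonically trapped condensate [12], so that the ansatz of Ref. [4] becomes exact. The limiting spectrum was computed, for the condensate, by Pelinovsky and Kevrekidis [13]. It contains a mode of negative energy, and such modes can make a linearly stable wave nonlinearly unstable [14]. Most of our effort goes into controlling this effect.

Section 2 introduces the model and states the results. Linear stability is proved in Section 3. Section 4 shows that the dangerous resonances are generically absent, and Section 5 deduces nonlinear stability. Section 6 concludes the paper.

## 2 The analytical approach

### 2.1 The model

We use the equation of Ref. [4], allowing for a power profile $g(z)$:

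$$2iu_z+D(z)u_{\tau\tau}+\epsilon\left(D_0u_{\tau\tau}+2g(z)|u|^2u\right)=0. \tag{1}$$

Both $D$ and $g$ have period 1. The map $D$ is piecewise constant, nonvanishing and of zero mean. The profile $g$ is positive and bounded, with $g\equiv1$ in the lossless case. We call the pair $(D,g)$ a *link*, and put $\Delta(z)=\int_0^zD$.

The $L^2$ product $\langle\cdot,\cdot\rangle$ is antilinear in its first argument, its norm is $\|\cdot\|$, and $\Omega=\operatorname{Im}\langle\cdot,\cdot\rangle$. The normalized Hermite functions are $h_n$, with $h_1\propto\tau e^{-\tau^2/2}$. The space $\Sigma$ with norm $\|y\|_\Sigma^2=\sum(1+n)^2|\langle h_n,y\rangle|^2$ is an algebra, and $(1+|\tau|)|y(\tau)|\le C\|y\|_\Sigma$.

Let $\Phi:u(0)\mapsto u(1)$ be the period map at $D_0=0$. We apply the standard Cauchy theory [15] to each segment. It shows that $\Phi$ is invertible and real-analytic in $(\epsilon,u)$, both in $L^2$ and in $\Sigma$, and that it is symplectic and preserves $\|u\|$. It commutes with parity and, since $\Delta(1)=0$, with the transformations

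$$u(\tau)\mapsto e^{i\varphi+i\varkappa\tau}u(\tau-\tau_1). \tag{2}$$

Put $T_r=e^{ir\partial_\tau^2/2}$ and $U_\theta h_n=e^{-in\theta}h_n$. The lens transformation reads

$$(T_{\tan\theta}u)(\tau)=\sqrt{\cos\theta}\;e^{i(\tau^2\sin\theta\cos\theta-\theta)/2}\,(U_\theta u)(\tau\cos\theta).$$

The first-order term of $\Phi$ is $i\epsilon\int_0^1g\,T_{-\Delta}(|T_\Delta u|^2T_\Delta u)\,dz$. Hence

$$\Phi(u)=u+i\sigma Q_w(u)+O(\epsilon^2),\qquad Q_w(u)=\sqrt{2\pi}\,\mathrm{Av}\left[w\,U_{-\theta}\left(|U_\theta u|^2U_\theta u\right)\right], \tag{3}$$

where Av is the mean over $|\theta|<\pi/2$. Here, if $\psi(r)\,dr$ is the image of $g\,dz$ under $\Delta$,

$$w(\theta)=\frac{\pi\psi(\tan\theta)}{\gamma\cos\theta},\qquad \gamma=\int\frac{\psi(r)\,dr}{\sqrt{1+r^2}},\qquad \sigma=\frac{\epsilon\gamma}{\sqrt{2\pi}}.$$

The *weight* $w$ has mean 1. With the PAD restored, the averaged equation is

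$$iv_t+d\,v_{\tau\tau}+Q_w(v)=0,\qquad t=\sigma z,\quad d=\epsilon D_0/(2\sigma). \tag{4}$$

We consider links for which $\eta=\mathrm{Av}|w-1|$ is small. There are two simple examples.

(a) *Graded lossless link.* Join $q$ ordinary two-step cells, all made of the same two fibers. In the $j$-th cell let $\Delta$ sweep $0\to R_j\to-R_j\to0$, where

$$R_j=\sqrt{q^2/(j-\tfrac12)^2-1},\qquad j=1,\dots,q.$$

The number of cells that reach the level $\tan\theta$ is the integer nearest to $q\cos\theta$. Up to normalization, $w$ therefore differs from 1 by at most $\min\{1,(2q\cos\theta)^{-1}\}$. This gives $\eta=O(q^{-1}\ln q)$.

(b) *Two-step map.* Let $\Delta$ sweep $[-R,R]$, and take $g=(1+\Delta^2)^{-1/2}$. Then $w$ is constant for $|\theta|<\arctan R$, and $\eta=O(1/R)$.

### 2.2 The solvable limit for antisymmetric solitons

Put $I_{abcn}=\sqrt{2\pi}\int h_ah_bh_ch_n\,d\tau$. These numbers are uniformly bounded, and they vanish when $a+b+c+n$ is odd. In the Hermite basis,

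$$Q_w(u)_n=\sum_{a,b,c}\hat w(a-b+c-n)\,I_{abcn}\,u_a\bar u_bu_c,\qquad \hat w(j)=\mathrm{Av}(we^{-ij\theta}). \tag{5}$$

The generating function of the $h_n$ gives

$$\sum_nI_{abcn}\frac{t^n}{\sqrt{n!}}=e^{-t^2/4}\,\frac{\mathbb E\,[\mathrm{He}_a(X)\mathrm{He}_b(X)\mathrm{He}_c(X)]}{\sqrt{a!\,b!\,c!}}, \tag{6}$$

where $\mathrm{He}_a$ are the monic (probabilists') Hermite polynomials and $X$ is Gaussian with mean $t/2$ and variance $1/2$. In particular, $I_{1102}=\sqrt2/8$.

For $\beta_n=I_{11nn}$, Mehler's formula gives $\sum\beta_nt^n=(1+t)/(2\sqrt{1-t})$. Thus

$$\beta_0,\dots,\beta_4=\tfrac12,\ \tfrac34,\ \tfrac7{16},\ \tfrac{11}{32},\ \tfrac{75}{256},$$

and $\beta_n$ decreases to zero for $n\ge1$. At $w=1$, Eq. (5) yields $Q_1(h_1)=\frac34h_1$.

Suppose that $Q_w(f)=\omega f$, and linearize Eq. (4) at $d=0$ by setting $v=e^{i\omega t}(f+y)$. For $x=(\xi,\zeta)=(y,\bar y)$ we obtain $ix_t=Lx$, where

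$$L=\begin{pmatrix}\omega-2K&-B\\ \bar B&-\omega+2\bar K\end{pmatrix}, \tag{7}$$

$$K=\sqrt{2\pi}\,\mathrm{Av}\left[wU_{-\theta}|F|^2U_\theta\right],\qquad B=\sqrt{2\pi}\,\mathrm{Av}\left[wU_{-\theta}F^2U_{-\theta}\right],\qquad F=U_\theta f.$$

Note that $K^*=K$, $B^*=\bar B$ and $Kf=B\bar f=\omega f$. The operator $L$ is bounded on $L^2\times L^2$, and depends analytically on $(w,f)\in L^1\times\Sigma$. It is self-adjoint with respect to the Krein form $[x,x]=\|\xi\|^2-\|\zeta\|^2$.

At $w=1$, $f=h_1$, the operator splits into blocks (cf. Ref. [13]):

- The block $(\xi_1,\zeta_1)$ is nilpotent.
- The block $(\xi_0,\zeta_2)$ is $\frac18\begin{pmatrix}-2&-\sqrt2\\ \sqrt2&1\end{pmatrix}$, with eigenvalues $0$ and $-\frac18$. The eigenvector for $-\frac18$ is $(\sqrt2,-1)$, whose Krein norm is positive. The block $(\xi_2,\zeta_0)$ is its mirror image.
- For $n\ge3$, the components $\xi_n$ and $\zeta_n$ decouple, with eigenvalues $\pm(\frac34-2\beta_n)$.

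Zero thus has algebraic multiplicity four. The frequencies with positive Krein norm are

$$\nu_2=-\tfrac18,\qquad \nu_3=\tfrac1{16},\qquad \tfrac{21}{128}=\nu_4<\nu_5<\dots\to\tfrac34, \tag{8}$$

and $\nu_2$ belongs to the mode of negative energy. Since $\frac1{16}<\frac18<\frac{21}{128}$, the set (8) is separated from its mirror image and from zero. We fix disjoint contours around the set, its mirror image and zero. For any operator near $L$, they define Riesz projections $P_+$, $P_-$ and $P_0$.

We shall also need the norm $\|y\|_*^2=\sum(1+n)^{-1/2}|y_n|^2$. For an even function $V$,

$$\mathrm{Av}\int V|U_\theta y|^2\,d\tau=\sum_n|y_n|^2\int Vh_n^2\,d\tau.$$

By the classical Hermite asymptotics [16], $\int Vh_n^2\asymp(1+n)^{-1/2}$ both for $V=(1+\tau^2)^{-1}$ and for the indicator of $1\le|\tau|\le2$. Hence, for bounded $w$,

$$|\langle\xi,K\zeta\rangle|+|\langle\xi,B\zeta\rangle|\le C\|\xi\|_*\|\zeta\|_*, \tag{9}$$

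so $K$ and $B$ are compact. If $f$ is near $h_1$ in $\Sigma$, then $|F|$ is bounded below on $1\le|\tau|\le2$. If also $\inf w>0$, it follows that

$$\langle\xi,K\xi\rangle\ge c\|\xi\|_*^2. \tag{10}$$

### 2.3 Conditions for stable propagation

Let $\mathcal W$ be the set of weights $w\ge0$ of mean 1 with $\eta<\eta_0$, in the $L^1$ topology.

**Theorem.** *There is an absolute constant $\eta_0>0$ such that the following statements hold for links with weight in $\mathcal W$.*

1. *Let $D_0=0$ and let $\epsilon>0$ be small. There is an odd $f\in\Sigma$ with $\|f\|=1$, $\|f-h_1\|_\Sigma\le C\eta+O(\epsilon)$ and $\Phi(f)=e^{i\mu}f$. The monodromy operator $M=e^{-i\mu}\Phi'(f)$ has its spectrum on the unit circle, and*
$$\operatorname{dist}(M^ky,\ \mathbb R\,if)\le C\|y\|\qquad\text{for all }y\in L^2,\ k\in\mathbb Z.$$

2. *For every positive integer $N$ there is an open dense set $\mathcal W_N\subset\mathcal W$ with the following property. Fix a link with $w\in\mathcal W_N$, $D_0=0$, and a sufficiently small $\epsilon>0$. Let $\mathcal O$ be the orbit of $f$ under (2). There are $C,\delta_0>0$ such that $\|u(0)-f\|\le\delta\le\delta_0$ implies*
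$$\operatorname{dist}_{L^2}(u(k),\mathcal O)\le C\delta\qquad\text{for all integers }|k|\le\delta^{-N}.$$

3. *For small $d>0$, Eq. (4) has an odd soliton $e^{i\omega_dt}f_d$ with $\|f_d\|=1$. Every $H^1$ solution of the linearized equation is bounded in $H^1$ modulo the phase and translation modes $if_d$ and $f_d'$.*

4. *In the two-channel system of Ref. [4], with equal group velocities, zero PAD and small $\epsilon$, the data $u(0)=v(0)=f/\sqrt3$ give a periodic bound state, up to phase. Its linearized perturbations are bounded in $L^2$ modulo the two phase modes.*

Several remarks are in order. First, no parity is imposed on the perturbations. Second, the normalization $\|f\|=1$ is no restriction, as the pulse energy can be absorbed into $\epsilon$. Third, statements 1, 3 and 4 apply to examples (a) and (b) for all large $q$ and $R$.

Finally, statement 2 applies to lossless two-fiber links, because their weights are dense in $\mathcal W$. To see this, approximate $w$ by a weight whose $\psi$ is proportional to a positive integer-valued step function on $[-R,R]$. Let $\Delta$ sweep this interval once in each direction, and insert $n-1$ extra round trips over each step of height $n$. Rescaling $z$ restores the unit period. Since $\mathcal W_N$ is open and dense, the weights of this kind that lie in $\mathcal W_N$ are dense too.

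## 3 Linear stability

### 3.1 Single ASDM soliton at zero PAD

We solve $Q_w(f)=\lambda f$ for odd $f\in\Sigma$ and $\lambda\in\mathbb C$, subject to $\|f\|=1$ and $\operatorname{Im}\langle h_1,f\rangle=0$. At $w=1$, $f=h_1$, $\lambda=\frac34$, the linearization acts on odd $y\perp h_1$ by

$$(y,\dot\lambda)\mapsto-\sum_{n=3,5,\dots}\nu_ny_nh_n-\dot\lambda h_1.$$

By (8), this is an isomorphism onto the odd functions, both in $\Sigma$ and in $L^2$. The implicit function theorem gives $f_w=h_1+O(\eta)$, analytic in $w$. The eigenvalue $\omega=\langle f_w,Q_w(f_w)\rangle$ is real.

Now fix a link, and replace $Q_w$ by $(\Phi-\mathrm{id})/(i\sigma)$. By (3), a second application of the implicit function theorem gives $f=f_w+O(\epsilon)$ with $\Phi(f)=(1+i\sigma\lambda)f$. Conservation of the norm forces $1+i\sigma\lambda=e^{i\mu}$. On the complexified space,

$$M=1-i\sigma L+O(\epsilon^2). \tag{11}$$

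For small $\eta_0$ and $\epsilon$, the Riesz projections of $i(M-1)/\sigma$ are therefore close in norm to those of Section 2.2.

We now use Krein's strong-stability argument [17]. By this closeness, $\pm[x,x]\ge c\|x\|^2$ on the range of $P_\pm$. The operator $M$ commutes with $P_\pm$ and, being symplectic, preserves the Krein form. It is thus unitary on each of these ranges in an equivalent norm. The ranges of the three projections are mutually Krein-orthogonal, as their spectra are disjoint and, as we check next for $P_0$, lie on the unit circle.

The real range of $P_0$ consists of an even plane and an odd plane. By the symmetries (2), $M$ fixes $f'$, $i\tau f$ and $if$. The first two vectors span the even plane. The odd plane is spanned by $if$ and a vector $e$ with $\operatorname{Re}\langle f,e\rangle=1$. Conservation of the norm gives $\operatorname{Re}\langle f,My\rangle=\operatorname{Re}\langle f,y\rangle$, so $Me-e\in\mathbb R\,if$. This proves statement 1.

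### 3.2 Anomalous PAD

For a link, $Q_w$ is a bounded cubic map on $L^2$, by the Strichartz estimate. Write the stationary equation as

$$f=(\lambda-d\partial_\tau^2)^{-1}Q_w(f).$$

As $d\downarrow0$, the resolvent converges strongly, and $Q_w'(f_w)$ is compact by (9). The derivative of this equation in $(f,\lambda)$ is therefore norm-continuous at $(f_w,\omega,d=0)$. The implicit function theorem, with the same constraints as before, gives odd $f_d\in H^2$ and real $\omega_d$. They tend to $f_w$ in $L^2$ and to $\omega$, respectively.

The linearized operator is

$$L_d=\operatorname{diag}(\omega_d-d\partial_\tau^2,\ -\omega_d+d\partial_\tau^2)+V_d,$$

where $V_d$ converges in norm to the compact operator $V_0$. Let $R$ be the resolvent of the diagonal part at $\nu$. Then

$$(L_d-\nu)^{-1}=R-(1+RV_d)^{-1}RV_dR.$$

Integrate this over the contours around $0$ and $\pm\nu_2$. The first term is holomorphic inside them, and the second converges in norm. The resulting Riesz projection, of rank six, thus converges in norm as $d\downarrow0$.

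At $d=0$ we have $[x,Lx]\ge c\|x\|^2$ on the kernel of this projection, because the remaining frequencies of positive Krein norm are positive. For small $d$, the conserved form therefore satisfies

$$[x,L_dx]\ge\tfrac c2\|x\|^2+d\|x_\tau\|^2$$

on the kernel. This bounds the evolution there.

The two eigenvalues near $\pm\nu_2$ are simple. They stay real, since the spectrum is symmetric under conjugation. The remaining four dimensions split by parity into two invariant symplectic planes, which contain the null vectors $if_d$ and $f_d'$. On each plane the generator is traceless, hence nilpotent, with range in the span of that null vector. This proves statement 3.

### 3.3 Bound states in two channels

In the two-channel system, $|u|^2u$ is replaced by $(|u|^2+2|v|^2)u$, and likewise for $v$. The reduction $u=v$ gives Eq. (1) for $\sqrt3\,u$. Perturbations that are equal in the two channels are covered by statement 1.

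For opposite perturbations, Eq. (11) holds with $2K$ replaced by $\frac23K$, and $B$ by $-\frac13B$, in (7). At $w=1$ the block $n=1$ is again nilpotent. On its complement we have $|\langle y,B\bar y\rangle|\le\langle y,Ky\rangle\le\frac12\|y\|^2$, so that $[x,Lx]\ge\frac14\|x\|^2$. The positive and negative frequencies are thus separated, and their subspaces are Krein-definite.

The argument of Section 3.1 now applies with $P_0$ of rank two. The fixed vector is the relative phase, and the conserved functional is the difference of the channel energies. This proves statement 4.

## 4 Resonances between internal modes

Let $\Lambda(w)$ be the spectrum of $L$ on the range of $P_+$. It is a compact subset of $\mathbb R$. We define $\mathcal W_N$ by the following condition.

> **(NR)** If a sum of $p$ elements of $\Lambda(w)$ equals a sum of $p'$ elements, with $p+p'\le2N+4$, then $p=p'$.

Repetitions and empty sums are allowed. By compactness and upper semicontinuity of the spectrum, $\mathcal W_N$ is open. Density requires work, because the limit $w=1$ is itself resonant: $\nu_2+2\nu_3=0$.

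### 4.1 Frequency shifts

Each eigenvalue in (8) is simple, and so continues analytically to $w$ near 1. Take $w=1+2s\cos k\theta$ with $k$ even, and let $\gamma_n(k)$ be the coefficient of $s^2$ in $\nu_n$. We compute it for fixed $n$ as $k\to\infty$. In this subsection, $\omega$ and $\nu_n$ in the formulas take their values at $s=0$.

The polynomial in (6) has degree $p=a+b+c$ and leading coefficient $2^{-p}/\sqrt{a!b!c!}$. Expanding $e^{-t^2/4}$, we find for fixed $j\equiv p\pmod 2$ that

$$I_{abc,k+j}\sim\frac{(-1)^{(k+j-p)/2}\,k^{p/2}A_k}{2^{(p+j)/2}\sqrt{a!\,b!\,c!}},\qquad A_k=\frac{\sqrt{k!}}{2^k(k/2)!}. \tag{12}$$

Equation (5) gives $f=h_1+s\alpha h_{k+1}+O(s^2)$, with $\alpha=I_{111,k+1}/\nu_{k+1}=O(k^{3/2}A_k)$. The $h_1$ component of $f$ and the eigenvalue $\omega$ have no first-order terms, and their second-order coefficients are $O(\alpha^2)$.

Let superscripts denote orders in $s$. By (5), the only first-order entries in column $n$ are

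$$K^{(1)}_{k+n,n}=I_{11n,k+n}+O(\alpha),\qquad B^{(1)}_{k+2-n,n}=I_{11n,k+2-n}+O(\alpha).$$

The second-order entries that we need are

$$K^{(2)}_{nn}=2\alpha I_{1nn,k+1}+O(\alpha^2),\qquad B^{(2)}_{02}=2\alpha I_{012,k+1}+O(\alpha^2).$$

For large $k$, a fixed simple eigenvalue $\nu$ with eigenvector $x$ thus has no first-order shift, and

$$\nu^{(2)}[x,x]=[x,L^{(2)}x]+[L^{(1)}x,(\nu-L^{(0)})^{-1}L^{(1)}x]. \tag{13}$$

For $n\ge3$, take $x=(h_n,0)$ and $\nu=\nu_n$. The right side of (13) is

$$-4\alpha I_{1nn,k+1}+\frac{4\big(K^{(1)}_{k+n,n}\big)^2}{\nu-\nu_{k+n}}-\frac{\big(B^{(1)}_{k+2-n,n}\big)^2}{\nu+\nu_{k+2-n}}+O(\alpha^2). \tag{14}$$

For $n=2$, take the mirror eigenvalue $\nu=-\nu_2=\frac18$, with $x=(h_2,-\sqrt2h_0)$ and $[x,x]=-1$. The left side of (13) is then $\gamma_2$. By (12), the terms that involve $h_0$ are $O(k^{7/2}A_k^2)$, and the other terms are (14).

Inserting (12), we obtain for all $n\ge2$

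$$\gamma_n(k)=-\frac{k^{n+2}A_k^2}{n!}\,\big(G_n+o(1)\big),\qquad G_n=\frac{4^{-n}}{\omega-|\nu_n|}+\frac{1/16}{\omega+|\nu_n|}-\frac{(-1)^n2^{-n}}{2\omega}. \tag{15}$$

By the Cauchy–Schwarz inequality, the first two terms of $G_n$ sum to at least

$$\frac{(2^{-n}+\frac14)^2}{2\omega}\ge\frac{2^{-n}}{2\omega}.$$

Equality throughout would require $n=2$ and zero frequency. Hence $G_n>0$. The equality case provides a check on (15): it corresponds to the translation mode, whose frequency cannot shift.

Consider a finite integer combination $m_0\omega+\sum m_n\nu_n$ with some $m_n\ne0$, $n\ge2$. By (15), the largest such $n$ dominates as $k\to\infty$. The second differential of the combination at $w=1$ is therefore a nonzero continuous quadratic form.

### 4.2 Continuation of all the frequencies

The neighborhoods used above depend on $n$, since the frequencies accumulate at $\omega$. We must exclude eigenvalues that emerge from this point as $w$ varies.

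Let $1+\phi\in\mathcal W$ be continuous and strictly positive on $[-\pi/2,\pi/2]$, and put $w_s=1+s\phi$ for $0\le s\le1$. On the range of $P_+$, the Krein form is a Hilbert product. The operator $\omega-L$ is self-adjoint there, and it is compact by (9). By the Rellich–Kato theorem [18], its nonzero eigenvalues $\kappa$ and their eigenvectors form locally analytic branches in $s$.

The equation $Lx=(\omega-\kappa)x$ reads

$$2K\xi+B\zeta=\kappa\xi,\qquad 2(\omega-\bar K)\zeta-\bar B\xi=\kappa\zeta.$$

Pair these with $\xi$ and $\zeta$, and add the real parts. The terms with $B$ cancel, leaving

$$2\langle\xi,K\xi\rangle+2\langle\zeta,(\omega-\bar K)\zeta\rangle=\kappa\|x\|^2. \tag{16}$$

Since $K$ is close to $\operatorname{diag}(\beta_n)$, the operator $\omega-\bar K$ vanishes on $\bar f$ and is uniformly positive on its orthogonal complement. The component of $\zeta$ along $\bar f$ is controlled by pairing the first equation with $f$:

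$$\omega\langle\bar f,\zeta\rangle=(\kappa-2\omega)\langle f,\xi\rangle,\qquad \omega|\langle f,\xi\rangle|^2\le\langle\xi,K\xi\rangle.$$

Together with (10) and (16), this yields

$$\|\xi\|_*^2+\|\zeta\|^2\le C\kappa\|x\|^2.$$

In particular, $\kappa>0$. The bound (9) also holds for $\partial_sK$ and $\partial_sB$, so

$$|\partial_s\kappa|\,[x,x]=\big|[x,\partial_s(\omega-L)x]\big|\le C\left(\|\xi\|_*^2+\|\zeta\|^2\right)\le C\kappa\,[x,x].$$

No branch can therefore reach $\kappa=0$, and every branch extends to all of $[0,1]$. Consequently $\Lambda(w_s)=\{\omega(s),\nu_2(s),\nu_3(s),\dots\}$, with every entry analytic on $[0,1]$.

### 4.3 Generic absence of resonances

Section 4.1 provides countably many nonzero quadratic forms in $\phi$, and each has a nowhere dense zero set. By Baire's theorem, a dense set of continuous mean-zero $\phi$ avoids all these zero sets.

For such a $\phi$, with $1+\phi$ as in Section 4.2, no nontrivial integer combination of $\omega(s),\nu_2(s),\dots$ vanishes identically. By analyticity, these numbers are rationally independent for all but countably many $s$. Rational independence implies (NR). Since $s$ can be taken arbitrarily near 1, and positive continuous weights are dense in $\mathcal W$, the set $\mathcal W_N$ is dense.

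## 5 Nonlinear stability of antisymmetric solitons

Condition (NR) suggests that the total number of quanta in the internal modes is almost conserved. Such invariants are usually obtained from Birkhoff normal forms [19] or modulated Fourier expansions [20]. Here they must respect the symmetries (2), which do not act smoothly on $L^2$. We therefore build the invariant from the trajectory itself, using Poincaré's generating function [21] for the iterates of the period map.

### 5.1 A filter that counts quanta

Put $m=N+2$, $\Psi=e^{-i\mu}\Phi$ and $u_k=\Psi^k(u)$. Let $\Theta_+\subset\mathbb R/2\pi\mathbb Z$ be the set of phases of the spectrum of $M$ on the range of $P_+$. The full set of phases is $\Theta=\Theta_+\cup\{0\}\cup(-\Theta_+)$. Give its three parts the labels $1,0,-1$, and let $\Gamma_j$ be the set of sums of $j$ elements of $\Theta$.

By (11), $\Theta_+$ lies within $o(\sigma)$ of $-\sigma\Lambda(w)$. For small $\epsilon$, condition (NR) then shows that the sum of the labels is a well-defined function $\ell$ on $\Gamma_m$. Its level sets are compact and disjoint.

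Extend $\ell$ to a smooth, real, odd function that is locally constant near $\Gamma_m$, and write

$$i\ell(\vartheta)=\sum_k\chi_ke^{ik\vartheta}.$$

The coefficients $\chi_k$ are real, decay faster than any power, and sum to zero.

**Lemma.** *Let $G$ map $L^2$ to a Banach space, be smooth near $f$, and be bounded on bounded sets. Let $\rho=\|u-f\|$ be small, and put $Y=\sum\chi_ku_k$. Then*

$$\sum_k\chi_kG(u_k)=G'(u)Y+O(\rho^{m+1}). \tag{17}$$

*Proof.* Put $y_k=u_k-f$ and $\langle k\rangle=1+|k|$. We have $y_{k+1}=My_k+O(\|y_k\|^2)$, the analogous relation backwards, and $\|M^k\|\le C\langle k\rangle$. Duhamel's formula and induction give $\|y_k\|\le C\langle k\rangle\rho$ while $\langle k\rangle^3\le c/\rho$. Since $\|u_k\|$ is constant, $\|y_k\|\le C\langle k\rangle^3\rho$ for all $k$.

Taylor's formula at $f$, with its remainder bound, holds for $\Psi$ and $G$ on every bounded set. Repeated substitution into Duhamel's formula therefore gives

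$$y_k=\sum_{j=1}^my_k^{(j)}+O(\langle k\rangle^C\rho^{m+1}),\qquad y_k^{(j)}=O(\langle k\rangle^C\rho^j). \tag{18}$$

Here $y^{(1)}_k=M^ky_0$. For $j\ge2$, the difference $y^{(j)}_{k+1}-My^{(j)}_k$ is a sum of multilinear expressions in the preceding terms, of total order $j$.

A polynomially bounded sequence is a superposition of the exponentials $e^{ik\vartheta}$, with a distribution as its amplitude. Call the support of this distribution the spectrum of the sequence. The spectrum of a multilinear expression lies in the sum of the spectra of its arguments. Moreover, $e^{i\vartheta}-M$ is invertible for $\vartheta\notin\Theta$. By induction, $y^{(j)}$ has its spectrum in $\Gamma_j$.

Use a smooth partition of unity to split $y^{(j)}$ into pieces on whose spectra $\ell$ is constant. The filter $x_k\mapsto\sum_l\chi_lx_{k+l}$ multiplies each piece by $i$ times its label. It multiplies a multilinear expression in such pieces, of total order at most $m$, by $i$ times the sum of their labels. Hence the filter obeys the Leibniz rule exactly on all multilinear expressions in the $y^{(j)}$ of total order at most $m$.

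Insert (18) into the Taylor expansion of $G(u_k)$, and apply the filter at $k=0$. The constant term drops out. The Leibniz rule produces the expansion of $G'(u)Y$ through order $m$. The remainders sum to $O(\rho^{m+1})$, by the decay of $\chi_k$. ∎

### 5.2 The almost conserved quantity

Let $u(z)$ solve Eq. (1) with $D_0=0$ and $u(0)=u$, and put

$$S_k(u)=-\frac\epsilon2\int_0^kg(z)\int|u(z)|^4\,d\tau\,dz,\qquad S=S_1.$$

By the Strichartz estimates, $S$ is analytic on $L^2$ and bounded on bounded sets.

A solution $y(z)$ of the linearized equation satisfies $\frac d{dz}\Omega(u,y)=2\epsilon g\operatorname{Re}\langle|u|^2u,y\rangle$. Integrating this for smooth data and extending by density, we get

$$S_k'(u)y=\Omega(u,y)-\Omega\big(\Psi^k(u),(\Psi^k)'(u)y\big). \tag{19}$$

Define

$$H_k(u)=\Omega(u,u_k)+S_k(u),\qquad J(u)=\sum_k\chi_k\big(H_k(u)-H_k(f)\big).$$

The functional $J$ is exactly invariant under (2). We show that it is almost conserved and that it controls the distance to $\mathcal O$.

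*Almost conservation.* We have $S_k(u_1)-S_k(u)=S(u_k)-S(u)$ and $\sum\chi_k=0$. Therefore

$$J(u_1)-J(u)=\Omega\Big(u_1,\sum\chi_k\Psi(u_k)\Big)-\Omega(u,Y)+\sum\chi_kS(u_k).$$

Apply (17) with $G=\Psi$ and with $G=S$. The main terms are

$$\Omega(u_1,\Psi'(u)Y)-\Omega(u,Y)+S'(u)Y,$$

which vanish by (19). By symmetry, $\rho$ may now be taken to be $\operatorname{dist}(u,\mathcal O)$, and

$$|J(\Psi(u))-J(u)|\le C\rho^{N+3}. \tag{20}$$

*Coercivity.* Equation (19) gives $H_k'(u)y=\Omega\big(u-u_k,\ y+(\Psi^k)'(u)y\big)$, which vanishes at $u=f$. Together with (18), this implies

$$H_k(f+y)-H_k(f)=\Omega(y,M^ky)+O(\langle k\rangle^C\|y\|^3).$$

By construction, $\sum\chi_kM^k=i(P_+-P_-)$. Also, $[x,\tilde x]=2i\Omega(y,\tilde y)$ for $x=(y,\bar y)$ and the corresponding $\tilde x$. Hence

$$J(f+y)=[P_+x,P_+x]+O(\|y\|^3),\qquad [P_+x,P_+x]\asymp\|y-P_0y\|^2. \tag{21}$$

For small $\rho$ the distance to $\mathcal O$ is attained, because large shifts and boosts of $f$ tend weakly to zero. After a transformation (2), we may assume that $u=f+y$ with $\|y\|=\rho$. Then $y$ is real-orthogonal to the tangent space $\mathcal T=\operatorname{span}_{\mathbb R}(if,f',i\tau f)$.

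Write $P_0y\in re+\mathcal T$, with $r\in\mathbb R$ and $e$ as in Section 3.1. The functional $\operatorname{Re}\langle f,\cdot\rangle$ vanishes on $\mathcal T$, and $2\operatorname{Re}\langle f,y\rangle=\|u\|^2-1-\rho^2$. Thus

$$|r|\le\|y-P_0y\|+\big|\|u\|^2-1\big|+\rho^2,\qquad \rho=\operatorname{dist}(y,\mathcal T)\le\|y-P_0y\|+C|r|.$$

Combining these bounds with (21), we find for small $\rho$ that

$$|J(u)|\le C\rho^2,\qquad \rho^2\le C\left(J(u)+(\|u\|^2-1)^2\right). \tag{22}$$

*Proof of statement 2.* Let $\rho_k=\operatorname{dist}(u_k,\mathcal O)$. Initially $J=O(\delta^2)$, and $\|u_k\|^2-1=O(\delta)$ for all $k$. Suppose that $\rho_j\le C_1\delta$ for $0\le j<k\le\delta^{-N}$. Then $\rho_k\le C\rho_{k-1}$ is small, and (20) and (22) give

$$\rho_k^2\le C_2\left(\delta^2+\delta^{-N}(C_1\delta)^{N+3}\right),$$

with $C_2\ge1$ independent of $C_1$. Taking $C_1^2=2C_2$ and $\delta_0$ small closes the induction. Negative $k$ are treated in the same way. ∎

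## 6 Conclusion

For an open class of links, the variational prediction of stable ASDM solitons [4] has been replaced by a theorem that includes parity-breaking perturbations. At zero PAD it holds for the full propagation equation. It gives linear stability at all distances and, generically, nonlinear stability over any prescribed power of the inverse size of the perturbation.

The result has definite limits. We have not evaluated $\eta_0$, and the lossless single-cell map simulated in Ref. [4] is not covered, since $\eta$ cannot be made arbitrarily small for it. Condition (NR) is proved generically, and has not been checked for individual links in examples (a) and (b). At anomalous PAD only linear stability in the averaged equation is established. Normal PAD, and channels with different group velocities, are not treated.
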